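\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Small Superpatterns from Shared Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bannister, Devanny, and Eppstein that the $321$-avoiding permutations have superpatterns of size $O(n^{3/2})$, and we lower its leading constant from $22$ to $16$. Our superpattern consists of the pairs of two-digit numbers that agree in their first digit or in their last. A permutation is embedded into it by applying one explicit change of coordinates twice. Applying the same change $k-1$ times gives superpatterns of size $O(n^{2-1/(k-1)})$ for permutations with no decreasing subsequence of length $k$, answering a question of the same authors. These bounds carry over to universal point sets for dominance drawings.
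\end{abstract}

\section{Introduction}

A \emph{superpattern} for a set of permutations is a single permutation that contains all of them as patterns. For the set of all permutations of length $n$, the shortest superpatterns have quadratic size~\cite{Arr,Mil,EngVat}. Bannister, Cheng, Devanny, and Eppstein~\cite{BCDE} considered sets defined by forbidden patterns, and turned superpatterns for the $213$-avoiding permutations into universal point sets for planar graphs. Gordon~\cite{Gor} has recently reduced the size of both to $n^{1+o(1)}$. For the $321$-avoiding permutations, Atminas \emph{et al.}~\cite{AKLV} found a superpattern of size $n^2$ that itself avoids $321$. A lower bound of Alecu \emph{et al.}~\cite{ALM} on bipartite permutation graphs shows that this extra requirement forces nearly quadratic size.

Without that requirement, Bannister, Devanny, and Eppstein~\cite{BDE} achieved size $22n^{3/2}+\Theta(n)$, and deduced the same bound on universal point sets for dominance drawings of width-two partial orders. This is the theorem we reprove, and theirs is the only earlier proof of it that we know. They split a permutation into two increasing subsequences and move the first onto the diagonal of a grid. They then walk along the second, and each time it leaves a band around the diagonal they push it back by shifting part of the grid in steps of $\lceil\sqrt n\,\rceil$. An amortized analysis, supported by a lemma on sums of rounded terms, bounds the number of shifts and gives the constant $30$. A further argument discards unusable points to reach $22$.

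We keep their geometric plan: straighten one subsequence, and then bring the other near the diagonal using shifts that are multiples of a number of order $\sqrt n$. Our observation is that suitable shifts have a closed form. It suffices to add to each coordinate of a point of the subsequence its \emph{other} coordinate, rounded down. This at most doubles the side of the grid, so there are no shifts to count, and no points need to be discarded afterwards. The initial straightening is a special case of the same formula.

\paragraph{New results.}
From this formula (Lemma~\ref{lem:align}) we obtain
\begin{itemize}\itemsep0pt
\item superpatterns of size $16n^{3/2}+O(n)$ for the $321$-avoiding permutations;
\item superpatterns of size $O(n^{2-1/(k-1)})$ for the permutations avoiding $k\cdots21$, for each fixed $k\ge2$, which settles the third open problem of~\cite{BDE}; and
\item universal point sets of size $16n^{3/2}+O(n)$ for dominance drawings of width-two partial orders, and of size $O(n^{2-1/r})$ for two-dimensional partial orders of fixed width $r$, all lying in grids of side $O(n)$.
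\end{itemize}

\section{Preliminaries and notation}

\paragraph{Patterns and point sets.}
We write $[N]=\{0,1,\dots,N-1\}$. A \emph{copy} of a permutation $\sigma=\sigma_1\cdots\sigma_n$ is a sequence of points $(x_i,y_i)$, $1\le i\le n$, such that $x_1<\dots<x_n$, and $y_i<y_j$ exactly when $\sigma_i<\sigma_j$. For instance, the points $(i-1,\sigma_i-1)$ form a copy in $[n]^2$, the \emph{plot} of $\sigma$. We call $\sigma$ a \emph{pattern} of $\tau$ if the plot of $\tau$ contains a copy of $\sigma$; otherwise $\tau$ \emph{avoids} $\sigma$. The length-$n$ permutations that avoid $\pi$ form the set $S_n(\pi)$.

Any finite point set $U$ yields a permutation of length $|U|$: rank its points by $x$-coordinate and by $y$-coordinate, breaking ties arbitrarily, and send the first rank to the second. The points of a copy have no ties among themselves, so their relative order is unaffected. Thus, as is standard (see for example~\cite{EngVat,Gor}), a point set containing a copy of every member of $S_n(\pi)$ gives an $S_n(\pi)$-superpattern of the same size.

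\paragraph{Chains.}
A \emph{chain} of $\sigma$ is a set of positions, possibly empty, on which $\sigma$ is increasing. It is a classical fact that if $\sigma$ has no decreasing subsequence of length $r+1$, then its positions can be partitioned into chains $C_1,\dots,C_r$. Indeed, put $i$ in $C_t$ when the longest decreasing subsequence ending at position $i$ has length $t$. If $i<j$ and $\sigma_i>\sigma_j$, then this length is greater at $j$ than at $i$, so each $C_t$ is a chain.

\section{Superpatterns}

\paragraph{321-avoiding permutations.}
Our one tool moves a chain into the $q\times q$ blocks along the diagonal of the grid, without changing any coordinate modulo $q$.

\begin{lemma}\label{lem:align}
Let $(x_i,y_i)$ be a copy of $\sigma$ in $[N]^2$, let $C$ be a chain of $\sigma$, and let $q$ be a positive integer. Then there is a copy $(x'_i,y'_i)$ of $\sigma$ in $[2N]^2$ such that
\begin{enumerate}\itemsep0pt
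\item[(a)] $x'_i\equiv x_i$ and $y'_i\equiv y_i \pmod q$ for every $i$, and
\item[(b)] $\floor{x'_i/q}=\floor{y'_i/q}$ for every $i\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
With the convention $\max\emptyset=0$, let
\[
f(x)=\max\{y_j \mid j\in C,\ x_j\le x\},\qquad
g(y)=\max\{x_j \mid j\in C,\ y_j\le y\},
\]
and set
\[
x'_i=x_i+q\floor{f(x_i)/q},\qquad y'_i=y_i+q\floor{g(y_i)/q}.
\]
The functions $f$ and $g$ are nondecreasing and take values in $[N]$. Hence the strict order in each coordinate is preserved, and the new points form a copy of $\sigma$ in $[2N]^2$. We have added only multiples of $q$, which gives~(a). If $i\in C$, then $f(x_i)=y_i$ and $g(y_i)=x_i$ because $C$ is a chain, so both sides of~(b) equal $\floor{x_i/q}+\floor{y_i/q}$.
\end{proof}

Let $m=\lceil2\sqrt n\,\rceil$, and let
\[
U_n=\bigl\{(x,y)\in[m^2]^2 \bigm| x\equiv y \!\!\pmod m \ \text{ or }\ \floor{x/m}=\floor{y/m}\bigr\}.
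\]
These are the pairs of two-digit numbers in base $m$ that have the same last digit or the same first digit (Figure~\ref{fig:host}).

\begin{theorem}\label{thm:main}
The set $U_n$ contains a copy of every $\sigma\in S_n(321)$. Consequently, $S_n(321)$ has a superpattern of size $2m^3-m^2=16n^{3/2}+O(n)$.
\end{theorem}

\begin{proof}
Partition the positions of $\sigma$ into chains $C_1$ and $C_2$. Starting from the plot of $\sigma$, apply Lemma~\ref{lem:align} to $C_1$ with $q=1$, and then to $C_2$ with $q=m$. The result is a copy of $\sigma$ in $[4n]^2\subseteq[m^2]^2$. The points of $C_1$ satisfy $x=y$ after the first step by~(b), so they satisfy $x\equiv y\pmod m$ after the second by~(a). The points of $C_2$ satisfy $\floor{x/m}=\floor{y/m}$ by~(b). Hence the copy lies in $U_n$.

Each of the two conditions defining $U_n$ holds for $m^3$ pairs, and both hold for $m^2$ pairs, so $|U_n|=2m^3-m^2$.
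\end{proof}

For example, take $\sigma=3142$, with $m=4$, $C_1=\{1,3\}$, and $C_2=\{2,4\}$. The two steps are
\[
(0,2),(1,0),(2,3),(3,1)\ \longmapsto\ (2,2),(3,0),(5,5),(6,1)\ \longmapsto\ (2,6),(3,0),(5,9),(6,5).
\]
In base $4$, with the shared digits underlined, the final points are $(0\underline2,1\underline2)$, $(\underline03,\underline00)$, $(1\underline1,2\underline1)$, and $(\underline12,\underline11)$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.28]
\draw[step=4,gray] (0,0) grid (16,16);
\foreach \p in {0,...,3}{\foreach \q in {0,...,3}{\foreach \s in {0,...,3}{
  \fill (4*\p+\s+0.5,4*\q+\s+0.5) circle (0.15);
  \fill (4*\s+\p+0.5,4*\s+\q+0.5) circle (0.15);}}}
\foreach \x/\y in {2/6,3/0,5/9,6/5}{
  \draw[red,thick] (\x+0.5,\y+0.5) circle (0.45);}
\end{tikzpicture}
\caption{The point set $U_4$, with a copy of $3142$ circled.}
\label{fig:host}
\end{figure}

\paragraph{Longer decreasing patterns.}
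To handle $r$ chains we use $r$ digits, one for each chain. Let $m=\lceil2n^{1/r}\rceil$, and call the coefficient of $m^{t-1}$ in the base-$m$ expansion of a number its \emph{digit $t$}. Let $U_{n,r}$ be the set of pairs $(x,y)\in[m^r]^2$ that agree in digit $t$ for at least one $t\in\{1,\dots,r\}$. In particular $U_{n,2}=U_n$.

\begin{theorem}\label{thm:general}
Let $k\ge2$ and $r=k-1$. The set $U_{n,r}$ contains a copy of every $\sigma\in S_n(k\cdots21)$. Consequently, $S_n(k\cdots21)$ has a superpattern of size at most $rm^{2r-1}$, which for fixed $k$ is $O(n^{2-1/(k-1)})$.
\end{theorem}

\begin{proof}
Partition the positions of $\sigma$ into chains $C_1,\dots,C_r$. Starting from the plot of $\sigma$, apply Lemma~\ref{lem:align} to $C_t$ with $q=m^{t-1}$, for $t=1,\dots,r$ in this order. The result is a copy in $[2^rn]^2\subseteq[m^r]^2$. By~(b), step $t$ makes the two coordinates of each point of $C_t$ agree in digit $t$. By~(a), the later steps change coordinates by multiples of $m^t$, and so leave digit $t$ unchanged. Hence the copy lies in $U_{n,r}$. Exactly $m^{2r-1}$ pairs agree in any given digit, which gives the size bound.
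\end{proof}

\section{Dominance drawing}

A \emph{dominance drawing} of a partial order, or of its Hasse diagram, places the elements at distinct points so that $u\le v$ exactly when neither coordinate of $u$ exceeds the corresponding coordinate of $v$. Edges are allowed to cross. A point set is \emph{universal} for a family of partial orders if each member has such a drawing on a subset of it.

The \emph{width} of a partial order is the size of its largest antichain, and its \emph{dimension} is the least number of linear orders of which it is the intersection. For the second statement below we use the classical theorem that the dimension of a finite partial order is at most its width~\cite{Dil,Hir}.

\begin{theorem}
The set $U_{n,r}$ is universal for dominance drawings of $n$-element partial orders of dimension at most two and width at most $r$. In particular, the $n$-element partial orders of width two have a universal point set of size $16n^{3/2}+O(n)$, in a square grid of side $4n+O(\sqrt n)$.
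\end{theorem}

\begin{proof}
Write the partial order as the intersection of two linear orders, and let $\sigma$ send the rank of each element in the first to its rank in the second. Every copy of $\sigma$ is then a dominance drawing of the partial order. A decreasing subsequence of $\sigma$ corresponds to an antichain, so it has length at most $r$. By Theorem~\ref{thm:general}, $U_{n,r}$ contains a copy of $\sigma$. For $r=2$ the condition on the dimension holds automatically, the size is given by Theorem~\ref{thm:main}, and the grid has side $\lceil2\sqrt n\,\rceil^2$.
\end{proof}

\section{Conclusion}

We have derived the superpattern bound of Bannister, Devanny, and Eppstein, with a smaller constant, from two applications of one change of coordinates. Further applications extend it to every decreasing forbidden pattern. We make no claim that the resulting exponents are optimal, and we end with three questions:
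\begin{itemize}\itemsep0pt
\item Do the $321$-avoiding permutations have superpatterns of size $n^{1+o(1)}$, as the $213$-avoiding permutations do~\cite{Gor}?
\item Each use of Lemma~\ref{lem:align} may double the grid, so the constant in Theorem~\ref{thm:general} is exponential in $k$. Can it be made polynomial?
\item Is there, for every pattern $\pi$, an $\varepsilon>0$ such that $S_n(\pi)$ has superpatterns of size $O(n^{2-\varepsilon})$?
\end{itemize}

{\raggedright
}
\end{document}
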